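\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\B}{\mathcal{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\M}{\widehat{M}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\even}{\operatorname{even}}
\newcommand{\odd}{\operatorname{odd}}
\newcommand{\trivial}{\operatorname{trivial}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Tan}{\operatorname{tan}}
\newcommand{\Nor}{\operatorname{nor}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Imm}{\operatorname{Im}}

\begin{document}

\title[Gluing the refined analytic torsion by a reflection]
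{A reflection proof of the gluing formula for the refined analytic torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 58J52; Secondary: 58J28, 58J50}
\keywords{refined analytic torsion, gluing formula, eta invariant, odd signature operator}

\begin{abstract}
Huang and Lee gave a gluing formula for the refined analytic torsion of an acyclic Hermitian
connection under their boundary conditions $\PP_{\pm}$. We give a direct proof. A reflection
twisted by $\PP_{+}-\PP_{-}$ turns the two boundary value problems into one bounded perturbation
of the odd signature operator on the closed manifold. The perturbation interchanges two disjoint
regions, and by finite propagation speed it changes neither the Ray-Singer torsion nor the eta
invariant. The formula then holds for the logarithms, without reduction modulo $2\pi i$. The
trivial connection in the definition of the torsion requires a choice of Lagrangian subspace. We
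specify a choice for which the formula always holds, and compute the factor by which it can fail
when each piece uses its own subspace.
\end{abstract}
\maketitle

\section{Introduction}

Braverman and Kappeler (\cite{BK}) combined the Ray-Singer torsion and the eta invariant of a flat
bundle on a closed odd dimensional manifold into one complex invariant, the refined analytic
torsion. Huang and Lee extended it to manifolds with boundary (\cite{HL1}) and gave a gluing
formula for acyclic Hermitian connections (Theorem 4.3 in \cite{HL2}). Their proof passes to the
relative and absolute boundary conditions by the BFK formula and an adiabatic limit, and to the
Atiyah-Patodi-Singer (APS) condition by noncommutative residues and Maslov indices. It then applies
the gluing theorems of \cite{BFK} and \cite{KL1}. Vertman (\cite{Ve}) proved a gluing formula for a
different extension of the invariant, using the Cheeger-M\"uller theorem.

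In this paper we join the closed manifold to the cut manifold by a single linear family of
operators, which treats the torsion and the eta invariant together. The family lives on the closed
manifold. We use no earlier gluing theorem and compute no heat kernel at a boundary.

Moving the transmission condition is an idea of Vishik (\cite{Vi}), and fixing the domain by a
unitary gauge transformation comes from \cite{LW} and \cite{BL}. The closest earlier argument is
Section 5 of Lesch \cite{Le}, where both are applied to the relative and absolute conditions by
means of the ordinary reflection. Bunke (\cite{Bu}) used finite propagation speed to glue eta
invariants. We add two observations. A twisted reflection commutes with both the de Rham operator
and the chirality operator. Moreover, in the acyclic case the resulting perturbation is a
commutator with an operator supported away from the cut.

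One point in the statement needs care. The refined torsion involves the eta invariant of the
trivial connection. This connection is never acyclic, so its boundary conditions depend on a
Lagrangian subspace of the cohomology of the cut. The subspace is suppressed in Theorem 4.3 of
\cite{HL2}, and Lemma 4.2 there treats only complementary projections and acyclic connections. We
keep the projections complementary and use the subspace (\ref{E:K}) below. If instead each piece
uses its own subspace, as in the definition in \cite{HL1}, the formula is false in general.
Section \ref{S:Lag} gives the exact correction for that reading, and so decides when it is true.
The graded determinant of the acyclic connection is not affected by this choice.

\vspace{0.2 cm}

We now fix the notation. Let $\M = M_{1} \cup_{Y} M_{2}$ be a closed oriented Riemannian manifold of
dimension $m = 2r-1$. The metric is a product on a collar $N = (-3a, 3a) \times Y$ with coordinate
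$u$, and $M_{1} \cap N = \{u \leq 0\}$. Let $(E, \nabla)$ be a flat bundle on $\M$ with a parallel
Hermitian metric. The chirality operator, given on $q$-forms by
$\Gamma = i^{r}(-1)^{q(q+1)/2} \ast$, is a self-adjoint involution with
$\Gamma \nabla \Gamma = \nabla^{\ast}$. The odd signature operator
$\B = \Gamma \nabla + \nabla \Gamma$ preserves the parity of forms, and $\B^{2}$ is the Hodge
Laplacian.

On $N$ we regard $\omega = \omega_{\Tan} + du \wedge \omega_{\Nor}$ as a function
$u \mapsto (\omega_{\Tan}, \omega_{\Nor})$, whose value at $u = 0$ is written $\omega|_{Y}$.
Operators on $Y$ act on each component. With $e = du \wedge$, we have
\begin{equation} \label{E:collar}
\nabla = e\, \partial_{u} + \begin{pmatrix} 1 & 0 \\ 0 & -1 \end{pmatrix} \nabla^{Y}, \qquad
\Gamma = \gamma \begin{pmatrix} 0 & 1 \\ -1 & 0 \end{pmatrix},
\end{equation}
where $\gamma = - i^{r} (-1)^{p(p-1)/2} \ast_{Y}$ on $p$-forms of $Y$. The operator $\gamma$ is
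unitary and $\gamma^{2} = -1$. It interchanges exact and coexact forms, and it preserves parity and
the space $\HH$ of harmonic forms on $Y$. A subspace $L \subset \HH$ is Lagrangian if
$\gamma L = L^{\perp}$.

Let $\K_{j} \subset \HH$ represent the image of $H^{\bullet}(M_{j}; E) \to H^{\bullet}(Y; E)$. It is
a graded subspace, and it is Lagrangian by Poincar\'e duality (cf. Corollary 8.4 in \cite{KL1}).
Hence the same is true of
\begin{equation} \label{E:K}
\K := \K_{2}^{\even} \oplus \K_{1}^{\odd}.
\end{equation}
Let $\PP_{-}$ be the orthogonal projection onto $\Imm \nabla^{Y} \oplus \K$, and let
$\PP_{+} = 1 - \PP_{-}$. When $\K_{1} = \K_{2}$, in particular when $\HH = 0$, these are the
projections of \cite{HL1} for both pieces. We write $\B^{\M} = \B$ and denote by $\B^{M_{j}}$ the
operator $\B$ on $M_{j}$ with the following boundary condition.
\begin{equation} \label{E:bc}
\begin{array}{c|cc}
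 & \omega \text{ even} & \omega \text{ odd} \\ \hline
M_{1} & \PP_{+}(\omega|_{Y}) = 0 & \PP_{-}(\omega|_{Y}) = 0 \\
M_{2} & \PP_{-}(\omega|_{Y}) = 0 & \PP_{+}(\omega|_{Y}) = 0
\end{array}
\end{equation}
The two rows are called $\widetilde{\PP}_{1}$ and $\widetilde{\PP}_{0}$ in \cite{HL2}.

For a self-adjoint operator $D$ with nonzero eigenvalues $\lambda$ we put
$$
\zeta_{D^{2}}(s) = \sum |\lambda|^{-2s}, \qquad \eta_{D}(s) = \sum \sign(\lambda) |\lambda|^{-s},
\qquad \eta(D) = \tfrac{1}{2} \left( \eta_{D}(0) + \dim \ker D \right).
$$
Let $X$ be one of $\M$, $M_{1}$, $M_{2}$, and let $(\B^{X}_{q})^{2}$ be the part of $(\B^{X})^{2}$
acting on $q$-forms. We set
$$
Z_{X}(s) = \sum_{q=0}^{m} (-1)^{q+1} q\, \zeta_{(\B^{X}_{q})^{2}}(s), \qquad
\xi_{X} = - \tfrac{1}{2} Z_{X}'(0) = \frac{1}{2} \sum_{q=0}^{m} (-1)^{q+1} q \log \Det (\B^{X}_{q})^{2},
$$
so that $\xi_{X}$ is the logarithm of the Ray-Singer torsion. From \cite{HL1} (Section 3) we take
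only the fact which gives these definitions a meaning: with the subspace $\K_{j}$, the zeta and eta
functions on $M_{j}$ are regular at $s = 0$. Replacing $\K_{j}$ by $\K$ keeps the eta function
regular there, as we shall see in Section \ref{S:Lag}.

Suppose that $\B^{X}$ is invertible, and let $\B^{X, +}$ and $\B^{X, -}$ be the parts of
$\B^{X}_{\even}$ in the ranges of $\nabla^{\ast}$ and $\nabla$, both taken on the domain of
$\B^{X}$. For an Agmon angle $\theta \in (-\frac{\pi}{2}, 0)$, the graded determinant and the refined
analytic torsion are given by
\begin{align}
\log \Det_{\gr, \theta} (\B^{X}_{\even}) & = \log \Det_{\theta} (\B^{X, +}) - \log \Det_{\theta} (- \B^{X, -}), \label{E:gr} \\
\log T_{X} & = \log \Det_{\gr, \theta} (\B^{X}_{\even}) + i \pi (\rank E)\, \eta(\B^{X, \trivial}_{\even}). \label{E:T}
\end{align}
Here $\B^{X, \trivial}$ is the operator $\B^{X}$ of the trivial line bundle with the trivial
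connection. In \cite{HL2}, $T_{M_{1}}$ and $T_{M_{2}}$ are written $T_{M_{1}, \PP_{+}}$ and
$T_{M_{2}, \PP_{-}}$.

Section \ref{S:def} constructs the family. Sections \ref{S:RS} and \ref{S:eta} show that the
Ray-Singer torsion and the eta invariant are constant along it, and Section \ref{S:glue} deduces
the gluing formula.

\section{Deformation of the de Rham operator} \label{S:def}

In this section we realize $\B^{M_{1}} \oplus \B^{M_{2}}$ as a bounded perturbation of $\B$. No
acyclicity is assumed, and until Lemma \ref{L:kernel} the space $\K$ may be any graded Lagrangian.

Let $\varepsilon = (-1)^{q}$ on $q$-forms of $\M$, and let $S = \PP_{+} - \PP_{-}$. The operator
$\nabla^{Y}$ maps $\Imm \PP_{+}$ into $\Imm \PP_{-}$ and annihilates $\Imm \PP_{-}$, while $\gamma$
interchanges the two spaces. So $S$ anticommutes with $\nabla^{Y}$, $(\nabla^{Y})^{\ast}$ and
$\gamma$. In particular it commutes with the Laplacian $\Delta_{Y}$ and is bounded on all Sobolev
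spaces. On $N$ we define the twisted reflection
$$
(\sigma \omega)(u) = \varepsilon S\, \omega(-u).
$$
It is a self-adjoint involution which preserves degrees. Since $\varepsilon$ anticommutes with $e$,
$\nabla^{Y}$ and $\Gamma$, (\ref{E:collar}) gives
\begin{equation} \label{E:sigma}
\sigma \nabla = \nabla \sigma, \qquad \sigma \Gamma = \Gamma \sigma, \qquad \sigma e = - e \sigma.
\end{equation}

Choose a smooth even function $\chi(u)$ which equals $1$ for $|u| \leq a$, vanishes for
$|u| \geq 2a$ and is monotone in between. Put $f = \sign(u) \chi$ and $f' = \sign(u) \chi'$. Then
$f'$ is smooth, even and supported in $F_{1} \cup F_{2}$, where
$F_{j} = M_{j} \cap \{a \leq |u| \leq 2a\}$. Since $f$ is odd, $f\sigma$ is skew-adjoint. For
$0 \leq \tau \leq \frac{\pi}{4}$ we define on $\M$
\begin{equation} \label{E:U}
U_{\tau} = \exp(\tau f \sigma) = \cos (\tau f) + \sin (\tau f)\, \sigma, \qquad
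v = f' e\, \sigma, \qquad \nabla_{\tau} = \nabla + \tau v.
\end{equation}
The operator $U_{\tau}$ is unitary, preserves degrees and commutes with $\Gamma$. It commutes with
$v$, because $v (f \sigma) = - f f' e = (f \sigma) v$. On $\M - Y$ we have $[\nabla, f \sigma] = v$,
and differentiating in $\tau$ shows that
\begin{equation} \label{E:conj}
U_{\tau}^{-1} \nabla U_{\tau} = \nabla_{\tau} \qquad \text{on } \M - Y.
\end{equation}
As $v$ vanishes near $Y$, it follows that $\nabla_{\tau}^{2} = 0$ and
$\nabla_{\tau}^{\ast} = \Gamma \nabla_{\tau} \Gamma$ on all of $\M$. We put
$$
\B(\tau) = \Gamma \nabla_{\tau} + \nabla_{\tau} \Gamma = \B + \tau V, \qquad V = \Gamma v + v \Gamma.
$$
The operator $V$ is symmetric and bounded on every Sobolev space. Hence $\B(\tau)$ is self-adjoint
on the first Sobolev space, and it inherits from $\B$ elliptic regularity, discrete spectrum and
Weyl's eigenvalue bounds. In particular the Hodge theorem holds for the complex
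$(\Omega^{\bullet}(\M, E), \nabla_{\tau})$, whose Laplacian is $\B(\tau)^{2}$.

\begin{lemma} \label{L:cut}
The operators $\B^{M_{j}}$ are essentially self-adjoint on smooth forms satisfying
{\rm (\ref{E:bc})}, and their closures satisfy
$\ U_{\pi/4}\, \B(\frac{\pi}{4})\, U_{\pi/4}^{-1} = \B^{M_{1}} \oplus \B^{M_{2}}$.
\end{lemma}

\begin{proof}
The map $U_{\tau}$ is an automorphism of each Sobolev space of $M_{1} \sqcup M_{2}$. The domain of
$\B(\tau)$ consists of the pairs of Sobolev class one with a common boundary value $y$. After
applying $U_{\tau}$, the boundary values on $M_{1}$ and $M_{2}$ become
\begin{equation} \label{E:bv}
y_{1} = (\cos \tau - \sin \tau \cdot \varepsilon S)\, y, \qquad
y_{2} = (\cos \tau + \sin \tau \cdot \varepsilon S)\, y.
\end{equation}
For $\tau = \frac{\pi}{4}$ the pair $(y_{1}, y_{2})$ is $\sqrt{2}\, (\PP_{-} y, \PP_{+} y)$ on even
forms and $\sqrt{2}\, (\PP_{+} y, \PP_{-} y)$ on odd forms. These are exactly the pairs allowed by
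(\ref{E:bc}). By (\ref{E:conj}) the conjugated operator acts as $\B$ on each piece. Its eigenforms
are smooth up to the boundary, so the smooth forms in its domain are a core.
\end{proof}

We call a bounded operator \emph{crossing} if it commutes with every $U_{\tau}$, maps
$L^{2}(M_{1})$ into $L^{2}(F_{2})$ and maps $L^{2}(M_{2})$ into $L^{2}(F_{1})$. For example, $v$ and
$V$ are crossing. The next lemma is proved by the method of \cite{CGT}.

\begin{lemma} \label{L:local}
If $A$ is crossing, there is $c > 0$ such that $\Tr ( A e^{-t \B(\tau)^{2}} ) = O(e^{-c/t})$ as
$t \to 0^{+}$, uniformly in $\tau$.
\end{lemma}

\begin{proof}
Put $D = U_{\tau} \B(\tau) U_{\tau}^{-1}$, so that the trace equals $\Tr (A e^{-tD^{2}})$. Let
$\omega$ be smooth and supported in $F_{j}$. Since the Dirac type operator $\B$ has propagation
speed one, $e^{ix\B} \omega$ is supported in the interior of $M_{j}$ for $|x| < a$. On such forms
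$D = \B$, and hence
\begin{equation} \label{E:wave}
e^{ixD} \omega = e^{ix\B} \omega \qquad (|x| < a).
\end{equation}
Take $\rho \in C^{\infty}_{c}(-a, a)$ equal to $1$ near $0$. Inserting $1 = \rho + (1 - \rho)$ in
$$
e^{-t \lambda^{2}} = \frac{1}{\sqrt{4 \pi t}} \int_{\mathbb R} e^{-x^{2}/4t} e^{ix\lambda}\, dx
$$
gives $e^{-t\lambda^{2}} = g_{t}(\lambda) + r_{t}(\lambda)$. Both are Schwartz functions, and every
Schwartz seminorm of $r_{t}$ is $O(e^{-c/t})$. By Weyl's bounds the trace norm of $r_{t}(D)$ is
$O(e^{-c/t})$, uniformly in $\tau$. By (\ref{E:wave}), $g_{t}(D)$ maps $L^{2}(F_{j})$ into
$L^{2}(M_{j})$. Thus $A g_{t}(D)$ has its range in $L^{2}(F_{1}) \oplus L^{2}(F_{2})$ and
interchanges the two summands, so its trace is zero.
\end{proof}

The choice (\ref{E:K}) is made for the sake of the following lemma.

\begin{lemma} \label{L:kernel}
In each degree, $\dim \ker \B(\tau)^{2}$ is independent of $\tau \in [0, \frac{\pi}{4}]$.
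\end{lemma}

\begin{proof}
We compute the cohomology of $\nabla_{\tau}$ from the Mayer-Vietoris sequence of the open sets
$\M - Y$ and $\{|u| < a\}$. On the first, $U_{\tau}$ identifies $\nabla_{\tau}$ with $\nabla$. On the
second, $\nabla_{\tau} = \nabla$. The restriction map of the sequence therefore becomes
$$
H^{q}(M_{1}; E) \oplus H^{q}(M_{2}; E) \oplus \HH^{q} \to \HH^{q} \oplus \HH^{q}, \qquad
(x_{1}, x_{2}, y) \mapsto (\iota^{\ast} x_{1} - y_{1}, \ \iota^{\ast} x_{2} - y_{2}),
$$
where $\iota^{\ast}$ is the pull-back to $Y$ and $y_{1}$, $y_{2}$ are given by (\ref{E:bv}). It
suffices to show that the rank of this map is constant. This follows if
$$
\{ y \in \HH^{q} \mid y_{1} \in \K_{1}, \ y_{2} \in \K_{2} \} = \K_{1}^{q} \cap \K_{2}^{q}.
$$
Let $q$ be even, so that $\K^{q} = \K_{2}^{q}$. As
$\PP_{+} y_{2} = (\cos \tau + \sin \tau) \PP_{+} y$, we have $y_{2} \in \K_{2}$ if and only if
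$y \in \K_{2}$. In that case $y_{1} = (\cos \tau + \sin \tau) y$, which proves the equality. For odd
$q$, interchange the indices $1$ and $2$.
\end{proof}

\section{Variation of the Ray-Singer analytic torsion} \label{S:RS}

In this section we assume that $H^{\bullet}(\M; E) = H^{\bullet}(Y; E) = 0$. Then $\Delta_{Y}$ is
invertible, and so is $\Delta_{\tau} := \B(\tau)^{2}$ by Lemma \ref{L:kernel}. We begin by writing
$v$ as a commutator.

\begin{lemma} \label{L:comm}
There is an operator $k$ of degree zero, bounded on all Sobolev spaces, such that $k$ and
$k^{\ast}$ are crossing and $v = \nabla_{\tau} k - k \nabla_{\tau}$ for all $\tau$.
\end{lemma}

\begin{proof}
On $N$ put
$h = \left( \begin{smallmatrix} 1 & 0 \\ 0 & -1 \end{smallmatrix} \right) (\nabla^{Y})^{\ast} \Delta_{Y}^{-1}$.
This operator commutes with $\sigma$ and with functions of $u$, and it anticommutes with $e$. Hence
it anticommutes with $v$, and (\ref{E:collar}) gives $\nabla_{\tau} h + h \nabla_{\tau} = 1$ on $N$.
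Differentiating $\nabla_{\tau}^{2} = 0$ gives $v \nabla_{\tau} = - \nabla_{\tau} v$. For $k = hv$ we
obtain $\nabla_{\tau} k - k \nabla_{\tau} = (\nabla_{\tau} h + h \nabla_{\tau}) v = v$. Since $h$ acts
at fixed $u$ and commutes with $U_{\tau}$, both $k$ and $k^{\ast}$ are crossing.
\end{proof}

The rest is the variational computation of Ray and Singer (\cite{RS}). Let $Q$ be multiplication by
the degree, let $\Str(\cdot) = \Tr (\varepsilon\, \cdot)$, and put
$Z_{\tau}(s) = - \Str (Q \Delta_{\tau}^{-s})$. Take $s$ real and large, and write
$G = \Delta_{\tau}^{-s-1}$, which commutes with $Q$, $\nabla_{\tau}$ and $\nabla_{\tau}^{\ast}$. The
family $\Delta_{\tau}$ has a fixed domain and is polynomial in $\tau$. Its derivative is
$v \nabla_{\tau}^{\ast} + \nabla_{\tau}^{\ast} v$ plus the adjoint of this operator. Therefore
\begin{align*}
\partial_{\tau} Z_{\tau}(s)
& = 2s \re \Str \left( Q (v \nabla_{\tau}^{\ast} + \nabla_{\tau}^{\ast} v) G \right)
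 = 2s \re \Str ( v \nabla_{\tau}^{\ast} G ) \\
& = - 2s \re \Str \left( k (\nabla_{\tau}^{\ast} \nabla_{\tau} + \nabla_{\tau} \nabla_{\tau}^{\ast}) G \right)
 = - s \Str \left( (k + k^{\ast}) \Delta_{\tau}^{-s} \right).
\end{align*}
The second equality uses $Q \nabla_{\tau}^{\ast} = \nabla_{\tau}^{\ast} (Q - 1)$, the third uses
Lemma \ref{L:comm}, and both use that $\Str$ vanishes on supercommutators. Integrating in $\tau$ and
applying Lemma \ref{L:cut}, we find
$$
Z_{M_{1}}(s) + Z_{M_{2}}(s) - Z_{\M}(s) = - \frac{s}{\Gamma(s)} \int_{0}^{\pi/4} \!\! \int_{0}^{\infty}
t^{s-1} \Tr \left( \varepsilon (k + k^{\ast}) e^{-t \Delta_{\tau}} \right) dt\, d\tau.
$$
Uniformly in $\tau$, the trace is $O(e^{-c/t})$ as $t \to 0^{+}$ by Lemma \ref{L:local}, and it
decays exponentially as $t \to \infty$. So the double integral is an entire function of $s$. Since
$s / \Gamma(s)$ has a double zero at $s = 0$, we have proved the following.

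\begin{theorem} \label{T:RS}
If $H^{\bullet}(\M; E) = H^{\bullet}(Y; E) = 0$, then $\B^{M_{1}}$ and $\B^{M_{2}}$ are invertible,
and
$$
Z_{\M}(0) = Z_{M_{1}}(0) + Z_{M_{2}}(0), \qquad \xi_{\M} = \xi_{M_{1}} + \xi_{M_{2}}.
$$
\end{theorem}

\section{Variation of the eta invariant} \label{S:eta}

In this section we drop acyclicity, so that the result covers the trivial connection as well. We
need the usual variation formula (cf. Section 2 of \cite{BL}) only for bounded perturbations, where
it has a short proof. The cases $\kappa \neq 0$ and (b) below are used only in Section \ref{S:Lag}.

\begin{lemma} \label{L:eta}
Let $D$ be self-adjoint with $(1 + D^{2})^{-p}$ of trace class for some $p$, let $W$ be bounded and
self-adjoint, and put $D_{\tau} = D + \tau W$ for $0 \leq \tau \leq b$. Suppose that, for a constant
$\kappa$ and uniformly in $\tau$,
$$
\Tr ( W e^{-t D_{\tau}^{2}} ) = \kappa\, (4 \pi t)^{-1/2} + O(1) \qquad (t \to 0^{+}).
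$$
Then $\eta_{D_{b}}(s) - \eta_{D_{0}}(s)$ extends holomorphically to $\re s > -1$. Moreover,
$\eta(D_{b}) - \eta(D_{0}) = - \frac{\kappa b}{2 \pi}$ in each of the following cases:

{\rm (a)} $\dim \ker D_{\tau}$ is constant on $[0, b]$;

{\rm (b)} $\dim \ker D_{\tau}$ is constant on $(0, b]$, and $W \geq 0$.
\end{lemma}

\begin{proof}
By Rellich's theorem (Theorem VII.3.9 in \cite{Ka}), $D_{\tau}$ has an orthonormal eigenbasis
$\phi_{n}$ with eigenvalues $\lambda_{n}$, all analytic in $\tau$ on $[0, b]$. We have
$\lambda_{n}' = \langle W \phi_{n}, \phi_{n} \rangle$, so $|\lambda_{n}'| \leq \| W \|$. Hence the set
$J$ of those $n$ for which $\lambda_{n}$ has a zero is finite, and the other $\lambda_{n}$ stay
uniformly away from $0$. For large $\re s$,
$$
\partial_{\tau} \sum_{n \notin J} \sign (\lambda_{n}) |\lambda_{n}|^{-s} =
- \frac{s}{\Gamma(\frac{s+1}{2})} \int_{0}^{\infty} t^{\frac{s-1}{2}}
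\sum_{n \notin J} \lambda_{n}' e^{-t \lambda_{n}^{2}}\, dt.
$$
The last sum differs from $\Tr (W e^{-tD_{\tau}^{2}})$ by $O(1)$ and decays exponentially as
$t \to \infty$. So the right side extends holomorphically to $\re s > -1$, with bounds uniform in
$\tau$, and its value at $s = 0$ is $- \kappa / \pi$. We integrate over $[0, b]$.

It remains to consider $n \in J$. Such an eigenvalue contributes $\frac{1}{2}$ to $\eta(D_{\tau})$ if
$\lambda_{n} \geq 0$, and $- \frac{1}{2}$ otherwise. By analyticity, for all but finitely many $\tau$
the kernel comes only from the $\lambda_{n}$ which vanish identically. Thus in case (a) every
$\lambda_{n}$ with $n \in J$ vanishes identically. In case (b) each of them vanishes at $\tau = 0$
and is non-decreasing. In both cases its contribution is constant.
\end{proof}

We apply the lemma to $\B + \tau V$ on even forms, with $b = \frac{\pi}{4}$. The operator
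$\frac{1}{2} (1 + \varepsilon) V$ is crossing, so $\kappa = 0$ by Lemma \ref{L:local}. Condition (a)
holds by Lemma \ref{L:kernel}. Lemma \ref{L:cut} now gives the following.

\begin{theorem} \label{T:eta}
For every Hermitian flat connection on $\M$,
$$
\eta(\B^{\M}_{\even}) = \eta(\B^{M_{1}}_{\even}) + \eta(\B^{M_{2}}_{\even}), \qquad
\dim \ker \B^{\M}_{\even} = \dim \ker \B^{M_{1}}_{\even} + \dim \ker \B^{M_{2}}_{\even}.
$$
\end{theorem}

\section{Gluing formula of the refined analytic torsion} \label{S:glue}

We now assume that the cohomologies of $\M$, $M_{j}$ and $(M_{j}, Y)$ with coefficients in $E$
vanish. The exact sequence of the pair gives $H^{\bullet}(Y; E) = 0$, so Theorem \ref{T:RS} applies.
It remains to express the graded determinant by the quantities already treated, as in \cite{BK}.

By Lemma \ref{L:cut} and (\ref{E:conj}), each eigenspace of $(\B^{X})^{2}$ is a finite dimensional
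acyclic complex, stable under $\nabla$ and $\Gamma$. Let $z_{q}$ be the zeta function of
$(\B^{X}_{q})^{2}$ on the range of $\nabla^{\ast}$. Its zeta function on the range of $\nabla$ is
then $z_{q-1}$, so that
$$
Z_{X} = \sum_{q} (-1)^{q+1} q\, (z_{q} + z_{q-1}) = \sum_{q} (-1)^{q} z_{q}
= \zeta_{(\B^{X, +})^{2}} - \zeta_{(\B^{X, -})^{2}}.
$$
For the angle $\theta$, a negative $\lambda$ has $\lambda^{-s} = e^{-i \pi s} |\lambda|^{-s}$. Hence
$$
\Tr (\B^{X, +})^{-s} - \Tr (- \B^{X, -})^{-s} =
\frac{1 + e^{-i \pi s}}{2}\, Z_{X} \left( \frac{s}{2} \right) + \frac{1 - e^{-i \pi s}}{2}\, \eta_{\B^{X}_{\even}}(s).
$$
Minus the derivative at $s = 0$ is (\ref{E:gr}), and therefore
\begin{equation} \label{E:det}
\log \Det_{\gr, \theta} (\B^{X}_{\even}) = \xi_{X} - i \pi\, \eta(\B^{X}_{\even}) + \frac{i \pi}{2} Z_{X}(0).
\end{equation}
Here $Z_{\M}(0) = 0$, because $\B$ is invertible and the heat expansion on a closed odd dimensional
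manifold has no constant term. We insert (\ref{E:det}) in (\ref{E:T}), and apply Theorem \ref{T:RS}
to $\nabla$ and Theorem \ref{T:eta} to both $\nabla$ and the trivial connection. This proves the main
theorem.

\begin{theorem} \label{T:main}
Let $\M = M_{1} \cup_{Y} M_{2}$ be a closed oriented Riemannian manifold of odd dimension whose
metric is a product near $Y$. Let $(E, \nabla)$ be a Hermitian flat bundle with
$H^{\bullet}(\M; E) = H^{\bullet}(M_{j}; E) = H^{\bullet}(M_{j}, Y; E) = 0$ for $j = 1, 2$. Then,
with the boundary conditions {\rm (\ref{E:bc})},
$$
\log \Det_{\gr, \theta} (\B^{\M}_{\even}) =
\log \Det_{\gr, \theta} (\B^{M_{1}}_{\even}) + \log \Det_{\gr, \theta} (\B^{M_{2}}_{\even})
$$
and
\begin{align*}
\log T_{\M} & = \xi_{\M} - i \pi\, \eta(\B^{\M}_{\even}) + i \pi (\rank E)\, \eta(\B^{\M, \trivial}_{\even}) \\
& = \sum_{j=1}^{2} \left( \xi_{M_{j}} - i \pi\, \eta(\B^{M_{j}}_{\even}) + i \pi (\rank E)\, \eta(\B^{M_{j}, \trivial}_{\even}) \right)
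= \log T_{M_{1}} + \log T_{M_{2}}.
\end{align*}
In particular, $T_{\M} = T_{M_{1}} \cdot T_{M_{2}}$.
\end{theorem}

\noindent
{\it Remark} : The normalization (\ref{E:T}) is that of Theorem 4.3 in \cite{HL2}. Section 1 of that
paper omits the kernel of $\B^{X, \trivial}_{\even}$. Since the dimensions of the kernels add, the
gluing formula holds in that normalization too.

\section{Change of the Lagrangian subspace} \label{S:Lag}

In this supplementary section we let each piece use its own subspace. We work with the trivial
connection. Let $\eta_{j}$ and $T_{j}$ be what $\eta(\B^{M_{j}, \trivial}_{\even})$ and $T_{M_{j}}$
become when $\K$ is replaced by $\K_{j}$. We move $\K_{j}$ to $\K$ as in \cite{LW}. The corresponding
results for the APS condition are in Theorem 3.2 of \cite{KL2}.

The Lagrangian $\K_{j}$ is the graph of a unitary map $\Phi_{j}$ from the $i$-eigenspace of $\gamma$
in $\HH$ to the $(-i)$-eigenspace, and $\K_{j}^{\perp}$ is the graph of $- \Phi_{j}$. Write
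$$
\Phi_{1}^{-1} \Phi_{2} = e^{i \Theta}, \qquad \Theta = \Theta^{\ast} \text{ with spectrum in } [0, 2 \pi).
$$
The operator $\Theta$ preserves parity. Let $\Theta_{1}$ be its part on even forms and $\Theta_{2}$
its part on odd forms, both extended by zero to $\Omega^{\bullet}(Y)$.

Boundary values of even forms lie in
$\Omega^{\even}(Y) \oplus \Omega^{\odd}(Y) = \Omega^{\bullet}(Y)$. For $0 \leq \tau \leq 1$, let
$D_{j, \tau}$ be $\B_{\even}$ on $M_{j}$ with boundary values in $\Imm \nabla^{Y} \oplus L_{1, \tau}$
for $j = 1$, and in $\Imm (\nabla^{Y})^{\ast} \oplus L_{2, \tau}$ for $j = 2$, where
$$
L_{1, \tau} = e^{- i \tau \Theta_{1}} \K_{1}, \qquad L_{2, \tau} = e^{i \tau \Theta_{2}} \K_{2}^{\perp}.
$$
These are the graphs of $\Phi_{1} e^{i \tau \Theta_{1}}$ and $- \Phi_{2} e^{- i \tau \Theta_{2}}$.
Thus $L_{1, 1} = \K$ and $L_{2, 1} = \K^{\perp}$, so that
$D_{j, 1} = \B^{M_{j}, \trivial}_{\even}$, while $\eta(D_{j, 0}) = \eta_{j}$.

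On $\HH$-valued functions of $u$ the operator $\B$ is $\gamma \partial_{u}$, and
$\gamma \Theta_{j} = \Theta_{j} \gamma = i \Theta_{j}$. The unitary operator
$R = \exp ( (-1)^{j} i \tau \chi \Theta_{j} )$ therefore satisfies
$$
R^{-1} D_{j, \tau} R = D_{j, 0} + \tau W_{j}, \qquad W_{j} = |\chi'|\, \Theta_{j} \geq 0.
$$
As in Lemma \ref{L:cut}, $D_{j, \tau}$ is then self-adjoint with smooth eigenforms. We check the
hypotheses of Lemma \ref{L:eta}\,(b).

The operator $W_{j}$ commutes with $R$ and is supported in $F_{j}$. By the proof of
Lemma \ref{L:local}, $\Tr (W_{j} e^{-t D_{j, \tau}^{2}})$ agrees up to $O(e^{-c/t})$ with the same
trace on $({\mathbb R} / 6a {\mathbb Z}) \times Y$. There $\B^{2} = - \partial_{u}^{2} + \Delta_{Y}$.
Since $|\chi'|$ has integral $1$ on each side of $0$, we get $\kappa = \Tr \Theta_{j}$.

Next let $D_{j, \tau} \omega = 0$. By Stokes' theorem,
$\langle \nabla \omega, \nabla^{\ast} \omega \rangle = \pm \langle \nabla^{Y} \omega_{\Tan}, \omega_{\Nor} \rangle_{Y}$.
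This is zero, because on $Y$ the form $\omega_{\Tan}$ is closed if $j = 1$, and $\omega_{\Nor}$ is
coclosed if $j = 2$. From $\nabla \omega + \nabla^{\ast} \omega = \Gamma \B \omega = 0$ we conclude
that $\omega$ and $\Gamma \omega$ are closed. So the harmonic part of $\omega|_{Y}$ lies in
$C_{j} = \K_{j}^{\even} \oplus (\K_{j}^{\perp})^{\odd}$, and $\ker D_{j, \tau}$ depends on $\tau$ only
through $L_{j, \tau} \cap C_{j}$. This intersection lies in the even part for $j = 1$ and in the odd
part for $j = 2$, where it is the graph of $\Phi_{1}$, respectively $- \Phi_{2}$, over
$\ker (e^{i \tau \Theta} - 1)$. For $0 < \tau \leq 1$ that kernel is $\ker \Theta$, so (b) holds.

Lemma \ref{L:eta} now shows that the eta function of $\B^{M_{j}, \trivial}_{\even}$ is regular at
$s = 0$, as stated in the Introduction, and that
$\eta(\B^{M_{j}, \trivial}_{\even}) = \eta_{j} - \frac{1}{2 \pi} \Tr \Theta_{j}$. Combining this with
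Theorem \ref{T:main}, we obtain the following.

\begin{theorem} \label{T:defect}
Under the hypotheses of Theorem \ref{T:main},
$$
\log T_{1} + \log T_{2} = \log T_{\M} + \frac{i}{2} (\rank E) \Tr \Theta.
$$
Hence $T_{\M} = T_{1} \cdot T_{2}$ if and only if $(\rank E) \Tr \Theta \in 4 \pi {\mathbb Z}$. This
is the case when $H^{\bullet}(M_{1}; {\mathbb C})$ and $H^{\bullet}(M_{2}; {\mathbb C})$ have the same
image in $H^{\bullet}(Y; {\mathbb C})$.
\end{theorem}

\noindent
{\it Remark} : The correction does occur. Cut ${\mathbb R}P^{3} = \{ (z, w) \in S^{3} \} / \pm 1$
along $|z| = |w|$ into two solid tori, and let $E$ be the line bundle with holonomy $-1$. Both cores
generate the fundamental group, so the hypotheses hold. Here $\K_{j}^{\even}$ consists of the
constants, and $\K_{j}^{\odd}$ of the harmonic $1$-forms with zero period on the meridian of $M_{j}$.
Give $Y$ a flat metric in which the meridians meet at an angle $\alpha \in (0, \pi)$. Since
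$\gamma = \ast_{Y}$ on $1$-forms, $\Tr \Theta$ is $2 \alpha$ or $2 \pi - 2 \alpha$. So
$T_{1} T_{2} / T_{\M}$ is $e^{i \alpha}$ or $e^{i (\pi - \alpha)}$, which is not $1$. Omitting the
kernels from (\ref{E:T}) only multiplies this by a power of $i$, which does not help for
$\alpha \neq \frac{\pi}{2}$.

The case $\alpha = \frac{\pi}{2}$ can be checked directly. For a metric invariant under the
orientation reversing map $(z, w) \mapsto (\bar{z}, w)$, the three eta functions of the trivial
connection vanish. The three kernels are $H^{\even}(\M)$, $H^{\even}(M_{1})$ and
$H^{\even}(M_{2}, Y)$ (\cite{HL1}), each of dimension one. This gives $T_{1} T_{2} = i\, T_{\M}$, in
agreement with Theorem \ref{T:defect}.

\end{document}
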